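\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\MM}{\mathrm{MM}}

\title{Minimax and the Deletion of Spoilers:\\ May's Theorem for Any Number of Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
May's Theorem singles out majority rule for elections with two alternatives. Holliday and Pacuit extended it to three alternatives: if May's axioms are supplemented with positive involvement, immunity to spoilers, and two weak invariance conditions, then every winner must be a Minimax winner. It remained open whether these axioms force Minimax when there are more alternatives. In this paper, we prove that they do, for any number of alternatives. Adding continuity then characterizes Minimax exactly. In the proof, as in recent work on Stable Voting, a winner is tracked as single alternatives are deleted from or added to an election. The same construction yields versions of the theorem for negative involvement and for resolvability, an approximate version without homogeneity, and a version for randomized methods that needs no axiom restricting ties.
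\end{abstract}

\section{Introduction}\label{sec:intro}

For two alternatives, there is a classical answer to the question of how to vote. \citet{May1952} showed that majority rule is the only method that treats voters equally, treats alternatives equally, and responds positively to gains in support. For more alternatives, many methods meet these requirements, and they disagree about what to do when majorities form a cycle. One of the simplest is Minimax \citep{Simpson1969,Kramer1977}, which elects the alternatives whose worst head-to-head loss is smallest.

Two further requirements become relevant once a third alternative is present. \textit{Positive involvement} \citep{Saari1995,Perez2001} says that a winner does not become a loser when a new voter ranks it first. \textit{Immunity to spoilers} \citep{HP2023a} says that if $a$ wins without $b$, and $a$ beats $b$ head-to-head, then the entry of $b$ does not leave both $a$ and $b$ as losers. \citet{HP2025} proved that these requirements, together with a form of May's axioms and two invariance conditions, force a method to choose among the Minimax winners in all three-alternative elections. \citet{BDP2025} reached Minimax on three alternatives by a different route, using a participation axiom.

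However, three alternatives do not reveal much about a voting method. Beat Path \citep{Schulze2011}, Ranked Pairs \citep{Tideman1987}, and Stable Voting \citep{HP2023b} agree with Minimax on three alternatives, apart from ties, and disagree with it on four. Holliday and Pacuit observed that on larger elections, their axioms separate Minimax from the known methods that agree with it on three alternatives. This leaves open whether some unknown method satisfies them.

\begin{question}\label{Q}
Do the axioms of \citet{HP2025} force a voting method to choose among the Minimax winners in elections with more than three alternatives?
\end{question}

\noindent Subsequent work has concentrated on which axioms are compatible with positive involvement. \citet{Holliday2024,Holliday2026a} showed that a Condorcet method satisfying positive involvement and resolvability must sometimes elect a Condorcet loser and must violate independence of clones; see also the possibility theorem of \citet{Holliday2026b}. The impossibility theorems show that such a method shares certain defects with Minimax, but they do not determine whom it elects in an arbitrary election.

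In this paper, we answer Question~\ref{Q} affirmatively (Theorem~\ref{thm:main}) and obtain an exact characterization of Minimax (Theorem~\ref{thm:exact}). Our proof has parallels in the analysis of Simple Stable Voting by \citet{HMNPW2025}. Their positive result is an induction that compares the winner of an election with the winners after one alternative is deleted. Their counterexample is extended to larger elections by adding alternatives that the winner beats, so that its victory carries over. We use a similar induction and a version of this padding, with immunity to spoilers in place of the recursive definition of Simple Stable Voting. Deleting alternatives shows that the axioms imply the Condorcet criterion (Section~\ref{sec:delete}). Adding a single alternative, with carefully chosen margins, then rules out every winner that is not a Minimax winner (Section~\ref{sec:add}).

\begin{table}[h]
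\centering
\begin{tabular}{lccc}
\toprule
margin of & in $\bP$ & in $\bQ$ & in $\bR$\\
\midrule
$a$ over $b$ & 12 & 12 & 10\\
$b$ over $c$ & 10 & 10 & 8\\
$c$ over $a$ & 8 & 8 & 10\\
each of $a,b,c$ over $d$ & 2 & 2 & 4\\
\midrule
$a$ over $z$ & & 2 & 0\\
$d$ over $z$ & & 8 & 6\\
$z$ over $b$ & & 8 & 10\\
$z$ over $c$ & & 10 & 8\\
\bottomrule
\end{tabular}
\caption{$\bQ$ is obtained from $\bP$ by adding $z$, and $\bR$ is obtained from $\bQ$ by removing two voters with the ranking $d,a,b,z,c$.}\label{tab:example}
\end{table}

Table~\ref{tab:example} illustrates the second step. In $\bP$, Minimax elects $d$, while Beat Path, Ranked Pairs, and Stable Voting elect $a$. Say that $y$ \textit{excludes} $x$ if the margin of $y$ over $x$ exceeds the worst loss of $y$ by at least 2. An argument going back to \citet{Moulin1988} shows that a Condorcet method satisfying positive involvement never elects an excluded alternative. Suppose such a method elects $a$ in $\bP$, and ignore ties for the moment.
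\begin{itemize}
\item In $\bQ$, the newcomer $z$ loses to $a$ and is excluded by $d$. So by immunity to spoilers, $a$ still wins, and $d$ still loses.
\item $\bR$ differs from $\bQ$ only by the absence of voters who rank $d$ first. So by positive involvement, $d$ loses in $\bR$.
\item In $\bR$, $d$ excludes $z$, $z$ excludes $b$ and $c$, and $c$ excludes $a$. So no one wins in $\bR$, which is impossible.
\end{itemize}
The device of removing a loser's supporters until all other alternatives are excluded comes from \citet{Holliday2026a}, who applies it to particular five-alternative elections. What is new here is that one additional alternative makes the device applicable to \textit{every} election in which a method departs substantially from Minimax. The construction also applies to randomized methods (Section~\ref{sec:random}).

\section{Preliminaries}\label{sec:prelim}

A \textit{ballot} on a finite set $X$ of alternatives is a strict weak order on $X$. A \textit{profile} $\bP$ is a nonempty finite multiset of ballots on a nonempty finite set $X(\bP)$, drawn from an infinite supply of alternatives. Since profiles are multisets, May's axiom of anonymity is built in.\footnote{All results in Sections~\ref{sec:prelim}--\ref{sec:random} also hold if only linear ballots are allowed, since our constructions never introduce a tie into a ballot.} We write $\bP+\bP'$ for the union of multisets and $k\bP$ for $k$ copies of $\bP$. The profile $\bP_{-b}$ results from deleting $b$ from every ballot, and $\bP|_{\{a,b\}}$ results from deleting all alternatives except $a$ and $b$. A \textit{block} $\bL$ consists of one copy of each linear order of the alternatives at hand. When we say that a ballot ranks $a$ first (or last), we mean uniquely first (or last).

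A \textit{voting method} $F$ assigns to each profile $\bP$ a nonempty set $F(\bP)\subseteq X(\bP)$. We say that $F$ \textit{refines} $G$ if $F(\bP)\subseteq G(\bP)$ for all $\bP$.

\begin{definition}
The \textit{margin} $m_\bP(x,y)$ is the number of ballots in $\bP$ with $x$ above $y$, less the number with $y$ above $x$. The \textit{worst loss} of $x$ is
\[\ell_\bP(x)=\max_{y\in X(\bP)} m_\bP(y,x),\]
which is nonnegative because $m_\bP(x,x)=0$. The set $\MM(\bP)$ of \textit{Minimax winners} consists of the alternatives that minimize $\ell_\bP$.
\end{definition}

An alternative $x$ is a \textit{Condorcet winner} if $m_\bP(x,y)>0$ for all $y\neq x$. A method satisfies the \textit{Condorcet criterion} if $F(\bP)=\{x\}$ whenever $x$ is a Condorcet winner. Minimax satisfies it, since then $x$ is the only alternative with worst loss $0$.

The axioms at issue in Question~\ref{Q} are the following.

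\begin{definition}\label{def:axioms}
A voting method $F$ satisfies:
\begin{enumerate}
\item \textit{neutrality} if permuting the alternatives in a profile permutes the winners accordingly;
\item \textit{weak positive responsiveness} if whenever $a\in F(\bP)$, and $\bP'$ is obtained by moving $a$ from last to first on one ballot, we have $F(\bP')=\{a\}$;
\item \textit{positive involvement} if whenever $a\in F(\bP)$ and the ballot $B$ ranks $a$ first, we have $a\in F(\bP+B)$;
\item \textit{immunity to spoilers} if whenever $F(\bP_{-b})=\{a\}$, $F(\bP|_{\{a,b\}})=\{a\}$, and $b\notin F(\bP)$, we have $a\in F(\bP)$;
\item \textit{homogeneity} if $F(\bP)\subseteq F(2\bP)$;
\item \textit{block preservation} if $F(\bP)\subseteq F(\bP+\bL)$.
\end{enumerate}
\end{definition}

\noindent Our form of immunity to spoilers is a weak one, since it protects $a$ only when $a$ is the sole winner without $b$. Theorem~\ref{thm:main} therefore also holds for the form that protects every winner of $\bP_{-b}$.

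We will also consider three other axioms.

\begin{definition}\label{def:more}
A voting method $F$ satisfies:
\begin{enumerate}
\item \textit{negative involvement} if whenever $a\notin F(\bP)$ and $B$ ranks $a$ last, we have $a\notin F(\bP+B)$;
\item \textit{resolvability} if any $a\in F(\bP)$ can be made the sole winner by adding at most two ballots to $\bP$;\footnote{The usual axiom \citep{Tideman1987} allows only one ballot and is thus stronger.}
\item \textit{continuity} if for all $\bP$ and $\bP'$ on the same alternatives, $F(k\bP+\bP')\subseteq F(\bP)$ for all sufficiently large $k$.
\end{enumerate}
\end{definition}

The next fact is standard. We include a proof for completeness.

\begin{lemma}\label{lem:sound}
Minimax satisfies all of the axioms in Definitions~\ref{def:axioms} and~\ref{def:more}.
\end{lemma}
\begin{proof}
Neutrality, homogeneity, and block preservation are immediate. Continuity holds because $\ell_{k\bP+\bP'}$ differs from $k\ell_\bP$ by at most the number of ballots in $\bP'$.

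Let $a\in\MM(\bP)$. Suppose every margin of $a$ over another alternative rises by 2, while margins not involving $a$ stay fixed. If $\ell_\bP(a)=0$, then $a$ becomes a Condorcet winner. Otherwise the worst loss of $a$ falls and no other worst loss falls. In both cases, $a$ becomes the sole winner. This change in margins results from moving $a$ from last to first on a ballot. It also results from adding two linear ballots that rank $a$ first and order the remaining alternatives oppositely. Thus weak positive responsiveness and resolvability hold.

Adding one ballot changes each worst loss by at most 1. If the ballot ranks $a\in\MM(\bP)$ first, then either $a$ becomes a Condorcet winner or its worst loss falls by exactly 1, so $a$ still wins. If the ballot ranks $a\notin\MM(\bP)$ last, then since $\ell_\bP(a)>0$, its worst loss rises by exactly 1, so $a$ still loses. This gives both involvement axioms.

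Finally, suppose $a\in\MM(\bP_{-b})$ and $m_\bP(a,b)>0$. Restoring $b$ does not change the worst loss of $a$ and does not lower any other worst loss. Hence $a$ or $b$ belongs to $\MM(\bP)$.
\end{proof}

We will repeatedly need to turn a winner into the sole winner, while also stocking the profile with spare ballots.

\begin{lemma}\label{lem:sole}
Let $F$ satisfy block preservation and either weak positive responsiveness or resolvability. Suppose $|X(\bP)|\geq 2$ and $a\in F(\bP)$, and let $N$ be a nonnegative integer. Then there is a profile $\bP'$ containing $N\bL$ such that $F(\bP')=\{a\}$ and each margin in $\bP'$ is within 2 of the corresponding margin in $\bP$.
\end{lemma}
\begin{proof}
By block preservation, $a$ wins in $\bP+(N+1)\bL$, which has the same margins as $\bP$. Given weak positive responsiveness, move $a$ from last to first on a ballot in one of the added blocks. Given resolvability, add at most two ballots that make $a$ the sole winner.
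\end{proof}

\section{Deleting an Alternative}\label{sec:delete}

None of the axioms in Definition~\ref{def:axioms} mentions majorities. Our first step is to derive the Condorcet criterion from them. The induction is similar to the one by which \citet{HP2023b} derive that criterion from their stability axiom.

\begin{proposition}\label{prop:condorcet}
If $F$ satisfies neutrality, weak positive responsiveness, immunity to spoilers, homogeneity, and block preservation, then $F$ satisfies the Condorcet criterion.
\end{proposition}
\begin{proof}
We use induction on the number of alternatives, the case of one alternative being trivial. Let $y$ be the Condorcet winner in $\bP$, and assume toward a contradiction that $x\in F(\bP)$ for some $x\neq y$.

If $X(\bP)=\{x,y\}$, we argue as in May's Theorem. Reverse $m_\bP(y,x)$ of the ballots that rank $y$ above $x$, one at a time. By weak positive responsiveness, $x$ is the sole winner of the resulting profile. But that profile is $\bP$ with $x$ and $y$ interchanged, so $y$ wins in it by neutrality, a contradiction.

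Now suppose $|X(\bP)|\geq 3$. By homogeneity, $x\in F(4\bP)$, and each margin of $y$ over another alternative in $4\bP$ is at least 4. So Lemma~\ref{lem:sole} gives a profile $\bP'$ with $F(\bP')=\{x\}$ in which $y$ is still the Condorcet winner. Pick $b\notin\{x,y\}$. By the inductive hypothesis,
\[F(\bP'_{-b})=\{y\}\quad\text{and}\quad F(\bP'|_{\{y,b\}})=\{y\}.\]
Since $b\notin F(\bP')$, immunity to spoilers yields $y\in F(\bP')$, a contradiction.
\end{proof}

\section{Adding an Alternative}\label{sec:add}

In this section, we answer Question~\ref{Q}. We first recall which alternatives the involvement axioms rule out, then construct the additional alternative, and finally combine the two.

\subsection{Excluded Alternatives}

\begin{definition}
An alternative $y$ \textit{excludes} $x$ in $\bP$ if $m_\bP(y,x)\geq\ell_\bP(y)+2$. We call $x$ \textit{excluded} if some alternative excludes it.
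\end{definition}

The following lemma is due in essence to \citet{Moulin1988} and \citet{Perez2001}; our presentation follows \citet{Holliday2026a}.

\begin{lemma}\label{lem:excluded}
Let $F$ satisfy the Condorcet criterion. Suppose that $F$ satisfies positive involvement, or that it satisfies negative involvement and block preservation. Then no member of $F(\bP)$ is excluded in $\bP$.
\end{lemma}
\begin{proof}
Suppose $x\in F(\bP)$ and $y$ excludes $x$, and let $k=\ell_\bP(y)+1$. Given positive involvement, add $k$ linear ballots with $x$ first and $y$ second. Given negative involvement, add $k$ blocks, and then remove $k$ copies of a linear ballot with $x$ last and $y$ second to last. In either case, $x$ still wins.

In either case, the margin of $y$ over $x$ has fallen by $k$, and the margin of $y$ over each $w\notin\{x,y\}$ has risen by $k$. Since $m_\bP(y,x)\geq k+1$ and $m_\bP(y,w)\geq 1-k$, the alternative $y$ is now a Condorcet winner, a contradiction.
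\end{proof}

\subsection{The Construction}

To add an alternative to a profile, we must insert it into the existing ballots without disturbing them. If the profile contains enough blocks, then we can do this with almost any margins we like. The proof, in the style of \citet{McGarvey1953}, is in Appendix~\ref{app:insert}.

\begin{lemma}\label{lem:insert}
Let $\bP$ be a profile on $X$ with $|X|\geq 2$, let $z\notin X$, and let $\tau_x$ be an even integer for each $x\in X$. If $\bP$ contains $N\bL$, where $2N\geq\sum_{x}|\tau_x|$, then there is a profile $\bQ$ on $X\cup\{z\}$ such that $\bQ_{-z}=\bP$ and $m_\bQ(z,x)\in\{\tau_x-1,\tau_x\}$ for all $x\in X$.
\end{lemma}

Given a profile $\bP$ on $X$ and numbers $(\tau_x)_{x\in X}$, call a profile $\bQ$ on $X\cup\{z\}$ \textit{on target} if for all $x,x'\in X$,
\[|m_\bQ(x,x')-m_\bP(x,x')|\leq 4\quad\text{and}\quad|m_\bQ(z,x)-\tau_x|\leq 4.\]
The tolerance leaves room for two applications of Lemma~\ref{lem:sole}.

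The next lemma is the heart of the paper. It concerns only margins and makes no reference to a voting method. We write $m_B$ for the margins of the one-ballot profile $B$.

\begin{lemma}\label{lem:pad}
Let $\bP$ be a profile on $X$, and let $z\notin X$. Suppose that $a,d\in X$, that $\ell_\bP(a)>\ell_\bP(d)+30$, and that $d$ does not exclude $a$. Then there are even integers $(\tau_x)_{x\in X}$ with $\tau_a=-2$, a positive integer $t$, and a linear ballot $B$ on $X\cup\{z\}$ with $d$ first, such that for every profile $\bQ$ that is on target:
\begin{enumerate}
\item\label{pad1} $d$ excludes $z$ in $\bQ$;
\item\label{pad2} if $\bR$ is a profile with $m_\bR=m_\bQ-t\,m_B$, then every alternative other than $d$ is excluded in $\bR$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $y$ with $m_\bP(y,a)=\ell_\bP(a)$. We have $y\neq a$ because $\ell_\bP(a)>0$, and $y\neq d$ because $d$ does not exclude $a$. Let $\mu$ be the even member of $\{\ell_\bP(d),\ell_\bP(d)+1\}$, so that
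\begin{equation}\label{eq:gap}
\ell_\bP(d)\leq\mu\quad\text{and}\quad m_\bP(y,a)\geq\mu+30.
\end{equation}
Let $t$ be an integer exceeding every margin in $\bP$ by at least 4, and set
\[\tau_a=-2,\qquad \tau_d=-(\mu+2t+10),\qquad \tau_x=\mu+2t+20\ \text{ for }x\in X\setminus\{a,d\}.\]
Let $B$ be any linear ballot with $d$ first, $z$ second to last, and $y$ last.

Let $\bQ$ be on target. Then $m_\bQ(d,z)\geq\mu+2t+6$, and $\ell_\bQ(d)\leq\mu+4$. This proves part~\ref{pad1}.

For part~\ref{pad2}, put $h=\mu+t$. In passing from $\bQ$ to $\bR$, the margin of $u$ over $v$ falls by $t$ if $B$ ranks $u$ above $v$, and it rises by $t$ if $B$ ranks $v$ above $u$. We verify three claims.

Claim 1: $d$ excludes $z$ in $\bR$. Since $B$ ranks $d$ above $z$,
\begin{equation}\label{eq:dz}
h+6\leq m_\bR(d,z)\leq h+14.
\end{equation}
For $x\in X$, we have $m_\bR(x,d)\leq\mu+4+t$ by (\ref{eq:gap}), and $m_\bR(z,d)<0$ by (\ref{eq:dz}). Hence $\ell_\bR(d)\leq h+4$, and the claim follows.

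Claim 2: $z$ excludes every $x\in X\setminus\{a,d\}$ in $\bR$. For each such $x$,
\begin{equation}\label{eq:zx}
m_\bR(z,x)\geq\tau_x-4-t=h+16.
\end{equation}
Thus, $z$ can lose only to $a$ and $d$. Since $B$ ranks $a$ above $z$, we have $m_\bR(a,z)\leq 6-t$. Together with (\ref{eq:dz}), this gives $\ell_\bR(z)\leq h+14$, so the claim follows from (\ref{eq:zx}).

Claim 3: $y$ excludes $a$ in $\bR$. Since $B$ ranks $y$ last, for every $x\in X\setminus\{y\}$ we have
\[m_\bR(x,y)\leq m_\bP(x,y)+4-t\leq 0\]
by the choice of $t$, and we also have $m_\bR(z,y)\leq\tau_y+4-t=h+24$. Hence $\ell_\bR(y)\leq h+24$. On the other hand, by (\ref{eq:gap}),
\[m_\bR(y,a)\geq m_\bP(y,a)-4+t\geq h+26,\]
which proves the claim.

The three claims cover all alternatives other than $d$.
\end{proof}

\subsection{Results}

We begin with a statement that assumes neither neutrality nor homogeneity. Its additive constant, which we have not tried to optimize, is independent of the numbers of voters and alternatives.

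\begin{theorem}\label{thm:approx}
Let $F$ be a voting method that satisfies
\begin{enumerate}
\item the Condorcet criterion, immunity to spoilers, and block preservation,
\item positive involvement or negative involvement, and
\item weak positive responsiveness or resolvability.
\end{enumerate}
Then for every profile $\bP$ and every $a\in F(\bP)$,
\[\ell_\bP(a)\leq\min_{x\in X(\bP)}\ell_\bP(x)+30.\]
If $F$ also satisfies homogeneity, then $F$ refines Minimax.
\end{theorem}
\begin{proof}
Let $a\in F(\bP)$ and $d\in\MM(\bP)$, and assume toward a contradiction that $\ell_\bP(a)>\ell_\bP(d)+30$. By Lemma~\ref{lem:excluded}, $d$ does not exclude $a$. So for a new alternative $z$, Lemma~\ref{lem:pad} supplies $(\tau_x)$, $t$, and $B$. Fix $N$ with $2N\geq\sum_x|\tau_x|$.

By Lemma~\ref{lem:sole}, there is a profile $\bP'$ containing $N$ blocks, with margins within 2 of those of $\bP$, such that $F(\bP')=\{a\}$. By Lemma~\ref{lem:insert}, there is a profile $\bQ$ such that $\bQ_{-z}=\bP'$ and $m_\bQ(z,x)\in\{\tau_x-1,\tau_x\}$ for all $x\in X(\bP)$. This profile is on target, so $z\notin F(\bQ)$ by Lemmas~\ref{lem:pad}.\ref{pad1} and~\ref{lem:excluded}. Since $m_\bQ(a,z)\geq 2$, the Condorcet criterion gives $F(\bQ|_{\{a,z\}})=\{a\}$. Hence $a\in F(\bQ)$ by immunity to spoilers.

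Apply Lemma~\ref{lem:sole} again to obtain a profile $\bQ'$ containing $t$ blocks, with margins within 2 of those of $\bQ$, such that $F(\bQ')=\{a\}$. Then $\bQ'$ is on target, and $d\notin F(\bQ')$.

If $F$ satisfies positive involvement, form $\bR$ by removing $t$ copies of $B$ from $\bQ'$. This is possible because $\bQ'$ contains $t$ blocks, and the result is nonempty. Since $B$ ranks $d$ first, $d\in F(\bR)$ would imply $d\in F(\bQ')$, so $d\notin F(\bR)$. If instead $F$ satisfies negative involvement, form $\bR$ by adding to $\bQ'$ $t$ copies of the reverse of $B$. These ballots rank $d$ last, so again $d\notin F(\bR)$.

In both cases, $m_\bR=m_{\bQ'}-t\,m_B$. By Lemmas~\ref{lem:pad}.\ref{pad2} and~\ref{lem:excluded}, no alternative other than $d$ belongs to $F(\bR)$. Thus $F(\bR)=\varnothing$, a contradiction.

Finally, if $F$ satisfies homogeneity, then $a\in F(\bP)$ implies $a\in F(32\bP)$. The bound just proved gives $32\,\ell_\bP(a)\leq 32\,\ell_\bP(d)+30$. Since worst losses are integers, $a\in\MM(\bP)$.
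\end{proof}

We can now answer Question~\ref{Q}.

\begin{theorem}\label{thm:main}
Every voting method satisfying neutrality, weak positive responsiveness, positive involvement, immunity to spoilers, homogeneity, and block preservation refines Minimax. The same holds with negative involvement in place of positive involvement.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:condorcet}, the method satisfies the Condorcet criterion, so Theorem~\ref{thm:approx} applies.
\end{proof}

\noindent The proof of the conclusion for a profile with $k$ alternatives invokes the axioms only on profiles with at most $k+1$ alternatives.

In view of Lemma~\ref{lem:sound}, Minimax is the most inclusive method satisfying the axioms of Theorem~\ref{thm:main}. Continuity rules out any further breaking of ties.

\begin{theorem}\label{thm:exact}
Minimax is the unique voting method satisfying neutrality, weak positive responsiveness, positive involvement, immunity to spoilers, homogeneity, block preservation, and continuity.
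\end{theorem}
\begin{proof}
Minimax satisfies the axioms by Lemma~\ref{lem:sound}. Conversely, if $F$ satisfies them, then $F$ refines Minimax by Theorem~\ref{thm:main}. Let $a\in\MM(\bP)$, and let $\bP'$ consist of two linear ballots that rank $a$ first and order the remaining alternatives oppositely. As in the proof of Lemma~\ref{lem:sound}, $\MM(k\bP+\bP')=\{a\}$ for all $k\geq 1$. Hence $F(k\bP+\bP')=\{a\}$ for all $k\geq 1$, and continuity yields $a\in F(\bP)$.
\end{proof}

\citet{HMNPW2025} study methods whose winners depend only on how the margins are ordered by size. Doubling a profile or adding a block leaves this ordering unchanged. So for such methods, homogeneity and block preservation hold automatically.

\begin{corollary}
If the winners under $F$ depend only on the ordering of the margins, and $F$ satisfies neutrality, weak positive responsiveness, positive involvement, and immunity to spoilers, then $F$ refines Minimax.
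\end{corollary}

In Appendix~\ref{app:necessity}, we show that Theorem~\ref{thm:main} fails if any one of weak positive responsiveness, positive involvement, immunity to spoilers, or homogeneity is omitted.

\section{Randomized Methods}\label{sec:random}

A \textit{randomized method} $p$ assigns to each profile $\bP$ a probability distribution $(p_x(\bP))_{x\in X(\bP)}$. One might hope to escape Theorem~\ref{thm:approx} by spreading probability over several alternatives. \citet{Holliday2026a} notes that his impossibility theorem survives randomization, and the same is true of our characterization. In this setting, no analogue of responsiveness or resolvability is needed.

\begin{theorem}\label{thm:random}
Let $p$ be a randomized method such that for every profile $\bP$:
\begin{enumerate}
\item\label{r1} a Condorcet winner, if there is one, has probability 1;
\item\label{r2} $p_a(\bP+B)\geq p_a(\bP)$ whenever $B$ ranks $a$ first;
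\item\label{r3} $p_a(\bP)\geq p_a(\bP_{-b})$ whenever $m_\bP(a,b)>0$ and $p_b(\bP)=0$;
\item\label{r4} $p(\bP+\bL)=p(\bP)$.
\end{enumerate}
Then $p_a(\bP)>0$ implies $\ell_\bP(a)\leq\min_x\ell_\bP(x)+30$. If in addition $p(2\bP)=p(\bP)$ for all $\bP$, then only Minimax winners receive positive probability.
\end{theorem}
\begin{proof}
By conditions~\ref{r1} and~\ref{r2}, the support of $p$ is a voting method satisfying the Condorcet criterion and positive involvement. So by Lemma~\ref{lem:excluded}, excluded alternatives have probability 0.

Suppose $p_a(\bP)>0$ and $\ell_\bP(a)>\ell_\bP(d)+30$ for some $d$. Since $a$ is not excluded, we may take $z$, $(\tau_x)$, $t$, and $B$ as in Lemma~\ref{lem:pad}. For sufficiently large $N$, Lemma~\ref{lem:insert} gives a profile $\bQ$ that is on target and satisfies $\bQ_{-z}=\bP+N\bL$ and $m_\bQ(a,z)\geq 2$. As $z$ is excluded in $\bQ$, we have $p_z(\bQ)=0$. So by conditions~\ref{r3} and~\ref{r4}, $p_a(\bQ)\geq p_a(\bP)>0$, and hence $p_d(\bQ)<1$.

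Form $\bR$ by adding $t$ blocks to $\bQ$ and removing $t$ copies of $B$. By conditions~\ref{r2} and~\ref{r4}, $p_d(\bR)\leq p_d(\bQ)<1$. But every alternative other than $d$ is excluded in $\bR$, so $p_d(\bR)=1$, a contradiction. The last assertion follows by applying the bound to $32\bP$.
\end{proof}

The hypotheses are consistent, since the uniform distribution on $\MM(\bP)$ satisfies all of them. For conditions~\ref{r2} and~\ref{r3}, the arguments in Lemma~\ref{lem:sound} show that if $a$ is a Minimax winner before the ballot or the alternative is added, then the new set of Minimax winners contains $a$ and is included in the old one.

\section{Conclusion and Future Directions}

Theorem~\ref{thm:main} shows that the extension of May's Theorem by \citet{HP2025} holds for any number of alternatives. Their axioms therefore leave no freedom, apart from the breaking of ties, in how majority cycles are resolved. This can be read as an argument for Minimax. It can also be read as a constraint on those who object to the election of $d$ in the profile $\bP$ of Table~\ref{tab:example}: by Theorem~\ref{thm:approx}, any homogeneous, block-preserving Condorcet method that rejects $d$ must give up positive involvement, immunity to spoilers, or resolvability.

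Two questions remain. First, our proof for $k$ alternatives uses an election with $k+1$ alternatives, whereas the three-alternative theorem needs no fourth alternative. If a method is defined only for up to $k\geq 4$ alternatives, then our argument determines its behavior, up to ties, on up to $k-1$ alternatives. We do not know whether the axioms also force Minimax on exactly $k$. Second, we do not know whether block preservation can be omitted. It supplies both the ballots into which the new alternative is inserted and the ballots that are later removed.

\appendix

\section{Proof of Lemma~\ref{lem:insert}}\label{app:insert}

\begin{proof}
Let $n_0\geq 0$ be the number of ballots outside the $N$ blocks. Put $z$ first on $\lfloor n_0/2\rfloor$ of these ballots and last on the rest. Their total contribution to each $m_\bQ(z,x)$ is $0$ or $-1$.

Since $|X|\geq 2$, each block splits into pairs consisting of a linear order and its reverse. By default, put $z$ first on one ballot of each pair and last on the other, so that the pair contributes 0 to each $m_\bQ(z,x)$. Now assign $|\tau_x|/2$ blocks to each $x\in X$, with no block assigned twice. In each block assigned to $x$, treat one pair differently, as follows.

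Case 1: $\tau_x>0$. Choose a pair containing a ballot with $x$ last. Put $z$ immediately above $x$ on that ballot and first on its reverse. The pair contributes $2$ to $m_\bQ(z,x)$ and $0$ to $m_\bQ(z,x')$ for all $x'\neq x$.

Case 2: $\tau_x<0$. Choose a pair containing a ballot with $x$ first. Put $z$ immediately below $x$ on that ballot and last on its reverse. The pair contributes $-2$ to $m_\bQ(z,x)$ and $0$ to $m_\bQ(z,x')$ for all $x'\neq x$.

Summing the contributions gives $m_\bQ(z,x)\in\{\tau_x-1,\tau_x\}$, and $\bQ_{-z}=\bP$ by construction.
\end{proof}

\section{Omitting Axioms}\label{app:necessity}

\begin{proposition}
For each of weak positive responsiveness, positive involvement, immunity to spoilers, and homogeneity, there is a voting method that satisfies the other five axioms of Definition~\ref{def:axioms} and does not refine Minimax.
\end{proposition}
\begin{proof}
By the theorem of \citet{Debord1987}, every skew-symmetric matrix of even integers is the margin matrix of a profile. So there is a profile $\bP^*$ on $\{a,b,c,d\}$ in which $a,b,c$ form a majority cycle with all margins 4, and each of them beats $d$ by 2. Then $\MM(\bP^*)=\{d\}$. Each of the first three methods below elects $\{a,b,c\}$ in $\bP^*$, and each clearly satisfies neutrality, homogeneity, and block preservation.

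\textit{Without weak positive responsiveness.} Split Cycle satisfies positive involvement and immunity to spoilers \citep{HP2023a}.

\textit{Without positive involvement.} Elect the alternatives $x$ that minimize the total loss $\sum_y\max\{0,m_\bP(y,x)\}$. Weak positive responsiveness and immunity to spoilers follow as in Lemma~\ref{lem:sound}, with total loss in place of worst loss.

\textit{Without immunity to spoilers.} Borda's method elects the alternatives $x$ that maximize $\sum_y m_\bP(x,y)$. Moving $x$ from last to first on a ballot raises the score of $x$ and lowers all others. Adding a ballot with $x$ first raises the score of $x$ by the largest possible amount. So weak positive responsiveness and positive involvement hold.

\textit{Without homogeneity.} For a profile $\bP$ with $n$ ballots and at least two alternatives, let $g(x)=\max_{y\neq x}m_\bP(y,x)$, and elect the alternatives that minimize
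\[s(x)=\lfloor (g(x)+n)/2\rfloor.\]
This method is neutral. It always elects a Condorcet winner uniquely, since then $g\leq-1$ for the Condorcet winner and $g\geq 1$ for all others. On two alternatives, it is majority rule.

Adding a block shifts all scores equally, as a block has an even number of ballots. Moving $x$ from last to first lowers $s(x)$ by 1 and lowers no other score. Adding a ballot with $x$ first leaves $s(x)$ unchanged and lowers no other score. This gives block preservation, weak positive responsiveness, and positive involvement.

For immunity to spoilers, suppose $x$ wins in $\bP_{-b}$ and beats $b$. If $x$ is a Condorcet winner in $\bP_{-b}$, then it is one in $\bP$. Otherwise restoring $b$ leaves $s(x)$ unchanged and lowers no other score, so $x$ or $b$ wins.

Finally, consider two ballots, one ranking $d,a,c$ in that order and the other ranking $c$ above a tie between $a$ and $d$. Here $g(c)=g(d)=0$ and $g(a)=1$, so all three alternatives have $s=1$. Thus $a$ wins without being a Minimax winner.
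\end{proof}

\end{document}
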